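\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\rank{\operatorname{rank}}
\def\brank{\operatorname{brank}}
\def\ev{\operatorname{ev}}
\def\len{\operatorname{len}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Res{\operatorname{Res}}

\begin{document}

\title{Typical Real and Nearly Real Ranks of Ternary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to $O(d)$, the typical Waring ranks of real ternary forms of degree $d$ when the linear forms are confined to an arbitrarily small neighborhood of the real projective plane. They are all the integers from the generic complex rank, which is $d^2/6+O(d)$, to a number $2d^2/9+O(d)$. For linear forms that are exactly real, it follows that all integers from the generic rank to $2d^2/9-O(d)$ are typical, and we prove two sharp estimates. For $a\le d/3$, the largest real border rank of a form annihilated by the square of a real form of degree $a$ is $a(d-a)+O(d)$. For $r\le d^2/8$, the largest real border rank of a real form of complex rank at most $r$ is $d\sqrt{2r}+O(d+r)$.
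\end{abstract}
\maketitle

\section{Introduction}

The \textit{Waring rank} of a form $f$ of degree $d$ is the length of a shortest expression $f=\sum_i c_i\ell_i^d$ with linear forms $\ell_i$. For complex ternary forms its size is well understood. By the theorem of Alexander and Hirschowitz \cite{AH}, almost all forms have the same rank $g(d)$, which equals $\lceil (d+1)(d+2)/6\rceil$ for $d\ge 5$. De Paris \cite{DP} showed that the maximum rank is $d^2/4+O(d)$.

When the $\ell_i$ have to be real, several ranks can occur on open sets of real forms. These are the \textit{typical ranks}. For binary forms Blekherman \cite{Ble} proved a conjecture of Comon and Ottaviani \cite{CO}: the typical ranks run from the generic rank up to $d$, which is about twice as large. In general the typical ranks form an interval \cite{BBO}, which starts at the generic rank and ends no later than twice the generic rank \cite{BT}. Finding this interval for ternary forms is Problem 1.2 of Micha{\l}ek, Moon, Sturmfels and Ventura \cite{MMSV}. They conjectured that it contains $g(d)+1$ for all $d\ge4$, and this was verified for $d\le 8$ in \cite{BBO}, \cite{MMSV}.

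In this paper we solve the problem, up to $O(d)$, for \textit{nearly real} decompositions, in which the $\ell_i$ lie in a fixed small neighborhood of $\RR\PP^2$ in $\CC\PP^2$. For binary forms this relaxation does not change the list of typical ranks. For ternary forms we show that the list consists of all integers from $g(d)$ to $2d^2/9+O(d)$, however small the neighborhood is (Theorem \ref{THM main}). So the factor $2$ of the binary case is replaced by $4/3$. In particular the largest typical nearly real rank stays below the maximum complex rank by a constant factor, whereas for binary forms the two are equal.

The constant $2/9$ comes from squares in the apolar ideal. If the square of a form of degree $a$ annihilates $f$, then $f$ is a limit of sums of about $a(d-a)$ powers of linear forms, and these linear forms can be placed near any point we like. Over $\CC$ such a square always exists with $a\approx d/3$. The main work is a converse, which finds a square in every degenerating family of decompositions and shows that no other mechanism does asymptotically better.

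For exactly real decompositions the lower bound applies unchanged. This gives at least $d^2/18-O(d)$ typical real ranks, and it proves the conjecture of \cite{MMSV} for large $d$. The upper bound applies whenever the square can be chosen real, and it is then sharp for every $a\le d/3$ (Theorem \ref{THM squares}). We also find how large the real border rank can be in terms of the complex rank (Theorem \ref{THM complex}). We do not prove the upper bound $2d^2/9+O(d)$ for exactly real decompositions of all forms. For the largest typical real rank our results leave the range between $2d^2/9-O(d)$ and $(d+3)^2/4$.

The upper bounds are obtained by perturbing a decomposition of zero. Buczy\'nski and Micha{\l}ek \cite{BM} use this idea to bound the maximum rank of three-way tensors, and it appears earlier in Wang's work on pole placement \cite{Wang}. They work with decompositions at which the differential is surjective, while we let the image of the differential move. For points degenerating onto a line, the square of that line occurs in the work of Jelisiejew and Ma\'ndziuk on limits of saturated ideals \cite{JM}. The lower bounds use the classical degeneration of the plane to the cone over a rational normal quartic, Mumford's induced differentials \cite{Mum}, and Reider's method \cite{Rei}.

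\section{Proofs}

Let $R=\CC[x,y,z]$ and $N_j=\dim R_j$. We identify a form $f$ of degree $d$ with the linear functional $h\mapsto h(\partial)f/d!$ on $R_d$. The power $(v_1x+v_2y+v_3z)^d$ then becomes the evaluation $\ev_v$ at $v\in\CC^3$. For $G\in R_j$ we define $G\circ f\in R_{d-j}^*$ by $(G\circ f)(h)=f(Gh)$. Thus $G\circ f=0$ means that $G$ lies in the apolar ideal of $f$, which is automatic if $j>d$.

Put $q=x^2+y^2+z^2$, and for $0\le\epsilon<1$ let
$$\Omega_\epsilon=\{[v]\in\CC\PP^2 \,\mid\, |q(v)|\ge(1-\epsilon)\|v\|^2\}.$$
Then $\Omega_0=\RR\PP^2$, and the sets $\Omega_\epsilon$ with $\epsilon>0$ form a basis of neighborhoods of $\RR\PP^2$. Let $\rank_\epsilon f$ be the least $r$ such that $f=\sum_{i=1}^rc_i\ev_{v_i}$ with $c_i\in\CC$ and $[v_i]\in\Omega_\epsilon$. Let $\brank_\epsilon f$ be the least $r$ such that $f$ is a limit of forms with $\rank_\epsilon\le r$. Taking real parts shows that for real $f$ the numbers $\rank_0f$ and $\brank_0f$ are the usual real rank and real border rank.

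An integer is \textit{$\epsilon$-typical} if it is the value of $\rank_\epsilon$ on a nonempty open set of real forms. We write $M_\epsilon(d)$ for the largest such integer. All constants implied by $O(\cdot)$ are absolute; in particular they do not depend on $\epsilon$.

The first lemma reduces the problem to finding $M_\epsilon(d)$. For $\epsilon=0$ it is contained in \cite{BBO} and \cite{BT}.

\begin{lemma}\label{LEM interval}
The $\epsilon$-typical ranks are the integers $r$ with $g(d)\le r\le M_\epsilon(d)$. Every real form $f$ of degree $d$ satisfies $\brank_\epsilon f\le M_\epsilon(d)$.
\end{lemma}

\begin{proof}
The real forms with $\rank_\epsilon\le r$ form a semialgebraic set. Let $B_r$ be the closure of its interior, so that $r$ is $\epsilon$-typical exactly when $B_r\ne B_{r-1}$. The set $B_r$ is empty for $r<g(d)$. It is nonempty for $r=g(d)$, since real decompositions are Zariski dense among complex ones. For real $v$ we have $B_r+\RR\ev_v\subset B_{r+1}$. Hence if $B_r=B_{r+1}\neq\emptyset$, then $B_r$ is invariant under all real translations and is the whole space. Both claims follow.
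\end{proof}

The same proof works for binary forms, with $q=x^2+y^2$. There the real part of $(x+iy)^d$ has $\brank_\epsilon\ge d$, because every subscheme of $\PP^1$ of length at most $d+1$ imposes independent conditions in degree $d$. So the $\epsilon$-typical ranks of binary forms are those found in \cite{Ble}, for every $\epsilon$.

We next explain how a square in the apolar ideal produces short decompositions.

\begin{lemma}\label{LEM square}
Let $F\ne0$ be a form of degree $a\le d/2+1$ with $F^2\circ f=0$, and let $r=(a+1)(d+2-a)$. Let $\Omega$ be a neighborhood of a point $p\in\CC\PP^2$. Then $f$ is a limit of linear combinations of $r$ evaluations at points of $\Omega$. If $F$ and $f$ are real, then $\brank_0f\le r$.
\end{lemma}

\begin{proof}
Choose a linear form $L$ vanishing at $p$, and a form $H$ of degree $a+1$ that cuts out $a+1$ distinct points close to $p$ on the line $L=0$. Choose a linear form $L'$ vanishing at none of these points. For $\delta\ne0$ the curve defined by $F_\delta=LF+\delta H$ meets the line transversally in the same points. Put
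$$G=\prod_{j=1}^{d+2-a}(L+j\eta L').$$
If $\eta\ne0$ is small enough, depending on $\delta$, then $F_\delta$ and $G$ meet transversally in a set $X=\{[v_1],\dots,[v_r]\}\subset\Omega$. In the real case we make all choices real, and then all points of $X$ are real.

Since $\deg F_\delta+\deg G=d+3$, the Euler--Jacobi formula gives a relation $\sum_i c_i\ev_{v_i}=0$ on $R_d$ in which every $c_i$ is nonzero. Therefore, for all scalars $\gamma_i$ and vectors $\xi_i$,
$$\lim_{s\to0}\frac1s\sum_{i=1}^r(c_i+s\gamma_i)\ev_{v_i+s\xi_i}=\sum_{i=1}^r\big(\gamma_i\ev_{v_i}+c_i\,\partial_{\xi_i}\!\ev_{v_i}\big).$$
These limits fill the annihilator of the space of forms of degree $d$ that are singular along $X$. The square of a complete intersection ideal is unmixed, so this space is the degree $d$ part of $\langle F_\delta^2,F_\delta G,G^2\rangle$. The last two generators have degree greater than $d$. Hence every form killed by $F_\delta^2$ is a limit of the required kind.

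The map $f'\mapsto F_\delta^2\circ f'$ is surjective for all $\delta$, including $\delta=0$, so its kernel depends continuously on $\delta$. For $\delta=0$ the kernel contains $f$, and the lemma follows.
\end{proof}

Taking for $F$ any real form of degree $\lfloor d/2\rfloor+1$ gives $M_0(d)\le(d+3)^2/4$. With a complex $F$ we can do better.

\begin{lemma}\label{LEM upper}
Let $d\ge3$ and $p\in\CC\PP^2$. Every form outside a proper Zariski closed subset of $R_d^*$ has decompositions of length at most $(d+6)(2d+3)/9$ all of whose points are arbitrarily close to $p$.
\end{lemma}

\begin{proof}
Let $a=\lfloor d/3\rfloor+1$ and $r=(a+1)(d+2-a)$. Then $r\le(d+6)(2d+3)/9$ and $r\le N_d$. The condition $F^2\circ f=0$ consists of $N_{d-2a}$ homogeneous equations in the $N_a$ coefficients of $F$. Since $a>d-2a$, it has a nonzero solution for every $f$.

Let $Y^\circ\subset R_d^*\times(\CC\PP^2)^r$ be the irreducible variety of pairs $(f,X)$ such that the evaluations at $X$ are linearly independent and their span contains $f$. Its closure $Y$ contains every pair with $f$ in the span of $X$. By Lemma \ref{LEM square} it therefore contains $(f,p,\dots,p)$ for every $f$. All components of all fibers of $Y\to R_d^*$ have dimension at least $\dim Y-N_d$, while the general fiber of $Y\setminus Y^\circ$ has smaller dimension. So for general $f$ the fiber of $Y^\circ$ is dense in the fiber of $Y$, and it accumulates at $(p,\dots,p)$.
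\end{proof}

We turn to the converse of Lemma \ref{LEM square}. We will let the plane degenerate together with the decomposition. Let $\Lambda=\CC[[s]]$, with fraction field $K$, and fix a nonzero $t\in\Lambda$. Put
$$\mathbf S=\Lambda[x,y,z,w]/(q-tw),\qquad \deg w=2,\qquad \cS=\operatorname{Proj}\mathbf S.$$
The $\Lambda$-module $\mathbf S_j$ is free of rank $N_j$, with a basis consisting of the monomials of degree at most one in $z$. The generic fiber of $\cS$ is $\PP^2_K$. We write $S=\mathbf S/s\mathbf S$, and $\Sigma=\operatorname{Proj}S$ for the special fiber.

If $t$ is a unit then $\Sigma=\PP^2$. Otherwise $\Sigma$ is the cone $\PP(1,1,4)$. In that case a parametrization of the conic $q=0$ identifies $S_j$ with the polynomials of weighted degree $2j$ in variables $u_1,u_2,w$ of weights $1,1,4$. The only singular point of the cone is its vertex $x=y=z=0$. In both cases $\Sigma$ is normal, $\cS$ is a Cohen--Macaulay threefold, and $\cO(j)$ is invertible for even $j$.

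\begin{lemma}\label{LEM limit}
Let $d\ge6$ be even and $1\le k\le 2d^2/9$. Suppose that $f\in\Hom(\mathbf S_d,\Lambda)$ is a $K$-linear combination of evaluations at a set $X\subset\PP^2(K)$ of at most $k$ points. Let $f_0\in S_d^*$ be its reduction modulo $s$. Then there are an even integer $b\le 2d/3+2$, a nonzero $P\in S_b$, and a finite subscheme $W\subset\Sigma$ with the following properties.
\begin{enumerate}
\item Every point of $W$ is a zero of $P$ or the specialization of a point of $X$.
\item $f_0(P^2h)=0$ for every $h\in S_{d-2b}$ that vanishes on $W$.
\item $b(d-b)+\len W\le k+O(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all coefficients in the decomposition of $f$ are nonzero. The plan is to enlarge the closure $\overline X$ to a curve $\Gamma\subset\cS$ on which the decomposition has no poles, and to read off $P$ and $W$ from $\Gamma\cap\Sigma$.

Let $n$ be the least even integer with $n\ge\sqrt{2k}$. Then $n\le2d/3+2\le d$ and $N_n>k$. So some $G\in\mathbf S_n$ that is not divisible by $s$ vanishes on $X$. Let $C\subset\cS$ be its divisor, and put $Y=\overline X\cup(C\cap\Sigma)$. This is a closed subset of codimension two in $\cS$.

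Let $\cM=\omega_{\cS/\Lambda}(-d)$. By duality $f$ is an element of $H^2(\cS,\cM)$. Its decomposition is a class $c_K\in H^2_X(\PP^2_K,\cM_K)$ that maps to $f$ and whose annihilator is the ideal of $X$. We claim that $c_K$ extends to a class $c\in H^2_Y(\cS,\cM)$ that maps to $f$ and satisfies $Gc=0$. Consider the sequence
$$0\to\cM\xrightarrow{\ G\ }\cM(n)\to\cN\to0,$$
where $\cN$ is a sheaf on $C$. Since $G$ kills both $f$ and $c_K$, they are the coboundaries of classes $\beta\in H^1(C,\cN)$ and $\gamma_K\in H^1_X(C_K,\cN_K)$. Line bundles on $\PP^2_K$ have no first cohomology, so $\gamma_K$ maps to the restriction of $\beta$ to $C_K$. In particular $\beta$ vanishes on $U=C_K\setminus X=C\setminus Y$, and so it comes from a class $\gamma\in H^1_Y(C,\cN)$. On the generic fiber, $\gamma$ and $\gamma_K$ differ by the image of an element of $H^0(U,\cN)$. Correcting $\gamma$ by the image of that element, we may assume that $\gamma$ restricts to $\gamma_K$. The coboundary $c$ of $\gamma$ has the required properties.

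The sheaf $\cM$ is Cohen--Macaulay, so its local cohomology sheaves along $Y$ vanish in degrees $0$ and $1$. Thus $c$ is a global section of $\cH=\cH^2_Y(\cM)$. Moreover, for every coherent sheaf $\mathcal G$ supported on $Y$ we have
\begin{equation}\label{EQ ext}
\cH om(\mathcal G,\cH)=\mathcal Ext^2(\mathcal G,\cM),\qquad \Hom(\mathcal G,\cH)=\Ext^2(\mathcal G,\cM).
\end{equation}
These vanish when $\mathcal G$ has finite length, since $\cM$ has depth three at closed points.

Let $\Gamma$ be the subscheme defined by the annihilator $\cI$ of $c$. Its generic fiber is $X$. The sheaf $\cO_\Gamma$ embeds in $\cH$, so $\Gamma$ has no isolated closed points. Let $\Gamma_0=\Gamma\cap\Sigma$, with ideal $\cJ\subset\cO_\Sigma$, and let $D$ be the divisorial part of $\Gamma_0$. Then $\cJ\subset\cO_\Sigma(-D)$, and the quotient has finite length $\lambda$. As a set, $\Gamma_0$ is the union of $D$ and the specializations of the points of $X$. Since $Gc=0$, we have $D\le C\cap\Sigma$.

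Let $\cT$ be the kernel of multiplication by $s$ on $\cO_\Gamma$. By \eqref{EQ ext},
$$\cT\subset\cH om(\cO_{\Gamma_0},\cH)=\cH om(\cO_D,\cH)=\omega_D(-d).$$
At the generic point of a component of $D$ the module $\cO_\Gamma$ has finite length, so the kernel and cokernel of $s$ have the same length there. It follows that $\cT$ has finite colength in $\omega_D(-d)$. Hence $\chi(\cT)\le\chi(\omega_D(-d))=-\chi(\cO_D(d))$. The Euler characteristic of the derived fibers of $\cO_\Gamma$ over $\Lambda$ is constant, and we obtain
\begin{equation}\label{EQ chi}
k\ge|X|=\chi(\cO_{\Gamma_0})-\chi(\cT)\ge\lambda+\chi(\cO_D)+\chi(\cO_D(d)).
\end{equation}

Let $\alpha\le n$ be the degree of $D$. On the cone this means half its weighted degree. Counting monomials shows that $\chi(\cO_\Sigma(j))=j(j+3)/2+O(1)$, where on the cone $j$ may be a half-integer. So \eqref{EQ chi} reads
$$k\ge\lambda+\alpha(d+3-\alpha)-O(1).$$
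Let $b$ be the least even integer with $b\ge\alpha$, so that $b\le n$. Let $P\in S_b$ be a nonzero multiple of the equation of $D$, and define $W$ by the ideal $(\cJ:P)$. Multiplication by $P$ embeds $\cO_W(-b)$ in $\cO_\Sigma(-D)/\cJ$. Hence $\len W\le\lambda$, and (1) and (3) follow.

It remains to prove (2). View $f$ as an element of $\Ext^2(\cO_\cS,\cM)$. It is the image of $c\in\Ext^2(\cO_\Gamma,\cM)$, so its pullback to $\cI$ is zero. The sheaves $\cI$ and $\cM$ are flat over $\Lambda$. Therefore the pullback of $f_0\in\Ext^2_\Sigma(\cO_\Sigma,\omega_\Sigma(-d))$ to $\cI/s\cI$ is also zero. There is an exact sequence
$$0\to\cT\to\cI/s\cI\to\cJ\to0,$$
and $P$ kills $\cT\subset\omega_D(-d)$. Consequently the map $\cJ(-b)\to\cO_\Sigma$ given by multiplication by $P$ factors through $\cI/s\cI$. It follows that $f_0(Ph')=0$ for every $h'\in H^0(\cJ(d-b))$. If $h$ vanishes on $W$ we may take $h'=Ph$.
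\end{proof}

We will use the following consequence of (3) and the bound $b\le2d/3+2$. There is an absolute constant $C_0$ such that
\begin{equation}\label{EQ small}
a\le d/3\quad\text{and}\quad k\le a(d-a)-C_0d\qquad\text{imply}\qquad b<a.
\end{equation}

The reason for passing to the cone is that all points of $\Omega_\epsilon$ specialize to its vertex. By (1), the support of $W$ is then confined to a curve and one further point. We expect such a scheme to carry only two parameters per unit of length, instead of three. At smooth points this follows from the theorem of Brian\c{c}on \cite{Bri} that the subschemes of length $n$ supported at a given point of a smooth surface form a variety of dimension $n-1$. The vertex needs a separate argument.

\begin{lemma}\label{LEM vertex}
The linear functionals on the local ring of the vertex of $\PP(1,1,4)$ that vanish on some ideal of colength at most $n$ form an algebraic set of dimension at most $2n+O(\sqrt n)$.
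\end{lemma}

\begin{proof}
Grade $B=\CC[[u_1,u_2]]$ by degree modulo $4$. The completed local ring of the vertex is $B_0$. The functionals in question are those $\phi$ that kill the $n$-th power of its maximal ideal and for which the bilinear form $\phi(hh')$ has rank at most $n$. So they form an algebraic set.

Take such a $\phi\ne0$ and extend it by zero on $B_1,B_2,B_3$. Let $I=\{h\in B\mid\phi(hB)=0\}$ and $A=B/I$. Then $A$ is a $\ZZ/4$-graded Artinian Gorenstein ring, its socle lies in $A_0$, and $\dim A_0\le n$. Gorenstein ideals of codimension two are complete intersections. So $I=\langle P_1,P_2\rangle$, with polynomials $P_i$ that are homogeneous of degrees $\alpha_i\in\ZZ/4$. Their Jacobian generates the socle, which gives $\alpha_1+\alpha_2=2$. The Grothendieck residue
$$\Res(h)=\Res_0\frac{h\,du_1\wedge du_2}{P_1P_2}$$
therefore induces perfect pairings $A_i\times A_{-i}\to\CC$.

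Let $\nu$ be the least order of an element of $I$. The monomials in $B_0$ of degree less than $\nu$ are independent in $A_0$, so $\nu=O(\sqrt n)$. For a general linear form $L$ in $u_1,u_2$, the kernel and the cokernel of multiplication by $L$ on $A$ have dimension $\nu$. Hence $\dim A_{i+1}\le\dim A_i+\nu$, and $\dim A_i\le n+3\nu$ for all $i$.

Once $I$ is given, $\phi\in A_0^*$ depends on at most $n$ parameters. It is thus enough to bound the dimension of a smooth locally closed family $T\subset\operatorname{Hilb}^m(\CC^2)$ of such ideals by $n+O(\sqrt n)$. All ideals in $T$ are $\ZZ/4$-graded, so the tangent space to $T$ at $I$ lies in
$$\Hom(I,A)_0=A_{\alpha_1}\oplus A_{\alpha_2}.$$

By \cite[\S1]{Mum}, the $2$-form $L^2du_1\wedge du_2$ induces a regular $2$-form on every smooth variety mapping to $\operatorname{Sym}^m\CC^2$. This construction commutes with pullback, and on reduced cycles it is the sum over the points. Let $\sigma$ be the form induced on the smooth variety $\operatorname{Hilb}^m(\CC^2)$. It vanishes on $T$, because $T$ maps to a single point of $\operatorname{Sym}^m\CC^2$. At $I$ it is given by
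$$\sigma(\xi,\xi')=\Res\big(L^2(\xi_1\xi_2'-\xi_2\xi_1')\big),\qquad \xi,\xi'\in A^2.$$
To see this, consider the schemes $P_i+\tau\xi_i+\tau'\xi_i'=\eta_i$ for $i=1,2$ near the origin. For $\tau=\tau'=0$ and general small $\eta$ they are reduced. There $\sigma(\partial_\tau,\partial_{\tau'})$ is the sum over their points of $L^2(\xi_1\xi_2'-\xi_2\xi_1')$ divided by the Jacobian of $P_1,P_2$. This sum tends to the residue as $\eta\to0$.

Since $\alpha_1+2=-\alpha_2$ in $\ZZ/4$, the radical of $\sigma$ on $A_{\alpha_1}\oplus A_{\alpha_2}$ consists of the pairs killed by $L^2$. It has dimension at most $4\nu$. An isotropic subspace therefore has dimension at most $\frac12(2n+6\nu+4\nu)=n+5\nu$, as required.
\end{proof}

We can now show that Lemma \ref{LEM square} is sharp.

\begin{theorem}\label{THM squares}
Let $1\le a\le d/3$ and $0\le\epsilon<1$. Consider the real forms of degree $d$ that are annihilated by the square of a nonzero real form of degree $a$. The largest value of $\brank_\epsilon$ on these forms is $a(d-a)+O(d)$.
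\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{LEM square}. For the lower bound we may assume that $d$ is even. Indeed, suppose that $f'$ has degree $d-1$ and is killed by $F^2$, and let $L$ be a real linear form not dividing $F$. Multiplication by $L$ is injective on $R/\langle F^2\rangle$, so $f'=L\circ f$ for some real $f$ killed by $F^2$. Clearly $\brank_\epsilon f\ge\brank_\epsilon f'$. Lowering $d$, and if necessary $a$, by one changes $a(d-a)$ only by $O(d)$.

Put $k=a(d-a)-C_1d$, where $C_1\ge C_0$ is a large integer constant. We may assume that $k\ge1$. Let $S$ be the coordinate ring of the cone. Let $E\subset S_d^*$ be the set of those $f_0$ for which there exist $P$ and $W$ as in Lemma \ref{LEM limit}, with $W$ supported on the zeros of $P$ and the vertex. By \eqref{EQ small} the degree $b$ of $P$ is less than $a$.

We count the parameters of $E$. The choice of $P$ gives $N_b$ of them. By (2), the functional $P^2\circ f_0$ is a sum of functionals on the connected components of $W$. A component of length $n$ at a smooth point contributes one parameter for its position on the curve $P=0$, then $n-1$ for its scheme structure and $n$ for the functional. A component at the vertex is covered by Lemma \ref{LEM vertex}. Finally, $P^2\circ f_0$ determines $f_0$ up to $N_d-N_{d-2b}=2b(d-b)+3b$ parameters. Using (3) we get
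\begin{equation}\label{EQ dimE}
\dim E\le \frac{a^2}{2}+2k+O(d).
\end{equation}

Now let $V$ be the variety of pairs $(F,f_0)$ with $0\ne F\in S_a$ and $F^2\circ f_0=0$. It is a vector bundle over $S_a\setminus\{0\}$, defined over $\RR$. We bound the dimension of its image in $S_d^*$ from below.

Let $F$ be a product of $2a$ distinct linear forms in $u_1,u_2$. Choose $N_a-1$ points $p_i$ on the curve $F=0$, different from the vertex, whose evaluations are independent on $S_a$. They are then also independent on $S_{d-2a}$, because $d-2a\ge a$. Choose $f_0$ with $F\circ f_0=\sum_i\ev_{p_i}$. Then $(F,f_0)\in V$. The tangent space to $V$ at this point consists of the pairs $(F',f')$ with
$$F^2\circ f'=-2\sum_iF'(p_i)\ev_{p_i}.$$
Its projection to $S_d^*$ has dimension
$$N_d-N_{d-2a}+N_a-1\ge2a(d-a)+\frac{a^2}2.$$
For large $C_1$ this exceeds the bound \eqref{EQ dimE}. The real points of $V$ are Zariski dense, so there is a real pair $(F,f_0)\in V$ with $f_0\notin E$.

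For real $t>0$ identify $R$ with $\CC[x,y,z,w]/(q-tw)$. All these rings, including $S$ at $t=0$, have the same monomial basis, and their structure constants are polynomials in $t$. In this basis $F$ defines a nonzero real form of degree $a$ for every $t>0$. The kernel of the surjective map $f\mapsto F^2\circ f$ varies continuously with $t$. So there are real forms $f_t$ with $F^2\circ f_t=0$ and $f_t\to f_0$ as $t\to 0$. We claim that $\brank_\epsilon f_t>k$ for all small $t>0$.

Suppose not. Consider the semialgebraic set of tuples $(t,f,v_1,\dots,v_k)$ such that $t>0$, the $v_i$ are unit vectors with $[v_i]\in\Omega_\epsilon$, and $f$ is in the span of the evaluations at the points $(v_i,q(v_i)/t)$. Its closure contains a point with $t=0$ and $f=f_0$. The curve selection lemma gives an analytic arc in this set that tends to that point. Expanding the arc in a parameter $s$, we obtain a nonzero $t\in s\Lambda$, together with $f$ and $X$ as in Lemma \ref{LEM limit}. Since $|q(v_i)|\ge1-\epsilon$, the coordinates $q(v_i)/t$ have poles at $s=0$. So every point of $X$ specializes to the vertex. Lemma \ref{LEM limit} now gives $f_0\in E$, which contradicts the choice of $f_0$.
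\end{proof}

The same two lemmas compare real border rank with complex rank.

\begin{theorem}\label{THM complex}
Let $2\le r\le d^2/8$. Every real ternary form of degree $d$ and complex border rank at most $r$ has real border rank at most $d\sqrt{2r}-2r+O(d)$. There are real forms of complex rank at most $r$ whose real border rank is at least $d\sqrt{2r}-3r-O(d)$.
\end{theorem}

\begin{proof}
Let $a$ be the least integer with $N_a>r$, so that $a\le\sqrt{2r}\le d/2$. If $f$ has complex border rank at most $r$, then the real linear map $F\mapsto F\circ f$ on forms of degree $a$ has rank at most $r$. So it has a nonzero real form in its kernel, and Lemma \ref{LEM square} gives the first claim.

For the second claim we may assume that $d$ is large. Let $Z$ consist of $\lfloor r/2\rfloor$ general pairs of complex conjugate points. Conjugate pairs are Zariski dense among all pairs of points, so $Z$ lies on no curve of degree less than $\sqrt{2r}-4$. Let $f$ be a real form that is a combination of the evaluations at $Z$ with all coefficients nonzero. If $d$ is odd we replace $f$ by $L\circ f$ for a general real linear form $L$, so we may assume that $d$ is even.

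Let $k=\brank_0f$. Since $d\sqrt{2r}-3r\le d^2/6$, we may assume that $k\le d^2/5$. Apply curve selection and Lemma \ref{LEM limit} with $t=1$. We obtain $P$ of degree $b<d/3$ and a scheme $W\subset\PP^2$, each of whose points is real or a zero of $P$. Let $Z'$ be the set of points of $Z$ where $P\ne0$. It is disjoint from $W$. Put $e=d-2b$. We claim that there is a number $j$ with
\begin{equation}\label{EQ reider}
\sqrt{2r}-4\le b+j\le\frac{d+3}2\qquad\text{and}\qquad \len W+r\ge j(e+3-j).
\end{equation}

If $Z'$ is empty we take $j=0$. Otherwise $P^2\circ f$ is represented by a functional on $Z'$ with nonzero coefficients, and also by a functional on $W$. Their difference is a functional on $Z'\cup W$ that vanishes on $R_e$. Its annihilator defines a subscheme $Y$ with $Z'\subset Y\subset Z'\cup W$, and the functional generates $\omega_Y(-e)$. Serre's construction then gives an extension
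$$0\to\cO\to\mathcal E\to\cI_Y(e+3)\to0$$
with $\mathcal E$ locally free, $c_1(\mathcal E)=e+3$ and $c_2(\mathcal E)=\len Y$.

If $4\len Y\ge(e+3)^2$ we take $j=(e+3)/2$. If not, then $\mathcal E$ is unstable by Bogomolov's inequality. So the largest $m$ for which $\mathcal E(-m)$ has a nonzero section satisfies $2m>e+3$. This section has finitely many zeros, which gives $\len Y\ge m(e+3-m)$. It maps to a nonzero form of degree $j=e+3-m$ vanishing on $Y$. Thus $Z$ lies on a curve of degree $b+j$, and \eqref{EQ reider} holds in this case too.

Combining \eqref{EQ reider} with part (3) of Lemma \ref{LEM limit}, we find
$$k\ge(b+j)(d+3-b-j)-r-O(d)\ge d\sqrt{2r}-3r-O(d).\qedhere$$
\end{proof}

We finish with the main result.

\begin{theorem}\label{THM main}
There is an absolute constant $C$ such that the following holds for all $d\ge3$ and all $0<\epsilon<1$. The $\epsilon$-typical ranks of real ternary forms of degree $d$ are exactly the integers from $g(d)$ to $M_\epsilon(d)$, and
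$$\frac{2d^2}9-Cd\ \le\ M_\epsilon(d)\ \le\ \frac{2d^2}9+\frac{5d}3+2.$$
Moreover, every integer from $g(d)$ to $2d^2/9-Cd$ is a typical real rank.
\end{theorem}

\begin{proof}
For $0\le\epsilon<1$, Theorem \ref{THM squares} with $a=\lfloor d/3\rfloor$ gives a real form with $\brank_\epsilon\ge2d^2/9-Cd$. By Lemma \ref{LEM interval} this proves everything except the upper bound.

If $\epsilon>0$, then $\Omega_\epsilon$ is a neighborhood of any real point $p$. By Lemma \ref{LEM upper}, all forms outside a proper Zariski closed set satisfy
$$\rank_\epsilon f\le\frac{(d+6)(2d+3)}9=\frac{2d^2}9+\frac{5d}3+2.$$
Such a set contains no nonempty open set of real forms, so the same bound holds for $M_\epsilon(d)$.
\end{proof}

\end{document}
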